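\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}
\renewcommand{\thelem}{A.\arabic{lem}}
\def\tr{{\rm trace}}
\def\vec{{\sf vec}}
\def\R{\mathbb R}
\def\x{{\bf x}}
\def\op{{\rm op}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\us{\underline s}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{On the Optimal Risk of Multilinear Principal Component Analysis
with Proportional Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multilinear principal component analysis (MPCA) compresses tensor data
by projecting each mode onto a subspace. In applications these
subspaces often keep a fixed fraction of the dimension, whereas the
available theory concerns small ranks. We determine the exact
asymptotic minimax risk when dimensions and ranks grow proportionally,
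for Gaussian tensors of any order whose covariance is a Kronecker
product plus white noise. The setting includes the Tucker model with
Gaussian core for a single tensor of order at least three. The risk is
given by a system of scalar equations, one for each mode. An iteration
that replaces the eigenvector truncation of the usual algorithm by
eigenvalue shrinkage and a memory term attains the smallest solution of
this system. It is asymptotically minimax whenever its relative errors
sum to less than one. In that range, under a mild growth condition on
the sample size, MPCA itself is strictly suboptimal even if it is
computed exactly. So is (2D)$^2$PCA, by a factor in sample size that we
identify.
\end{abstract}

\section{Introduction}

Principal component analysis (PCA) needs many observations when the
dimension is large, and vectorized images or arrays have very large
dimension. Multilinear methods respond by seeking one subspace for each
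mode of the array. The simplest of them takes the leading eigenvectors
of the Gram matrix of each mode. It is called the higher-order singular
value decomposition (De Lathauwer, De Moor and Vandewalle, 2000a), or
(2D)$^2$PCA for samples of matrices (Zhang and Zhou, 2005). MPCA
instead chooses the subspaces jointly by least squares (Ye, 2005; Lu,
Plataniotis and Venetsanopoulos, 2008). It is computed by an
alternating algorithm, known as GLRAM or as higher-order orthogonal
iteration (De Lathauwer, De Moor and Vandewalle, 2000b).

Hung, Wu, Tu and Huang (2012) gave MPCA a statistical basis through the
model $X=\mu+A_0UB_0^T+\varepsilon$. With dimensions fixed and sample
size tending to infinity, they derived its limiting distribution and
showed that it is more efficient than (2D)$^2$PCA. Their motivating
experiment is of a different kind. It uses 100 images of size
$64\times64$ and keeps $28\times28$ components, so that sample size,
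dimensions and ranks are all comparable. How well can the subspaces be
learned in such a situation, and is MPCA the right way to learn them?

Later work allows large dimensions but keeps the ranks small. Zhang and
Xia (2018) found minimax rates for the Tucker model, up to constants,
with ranks of order at most the square root of the dimension. Lebeau,
Chatelain and Couillet (2025) computed the exact error of the
higher-order singular value decomposition at fixed rank. Exact Bayes
risks for tensors of fixed rank are due to Lesieur et al.\ (2017),
Barbier, Macris and Miolane (2017) and Chen, Mourrat and Xia (2022);
see Morsi and Rahman (2026) for recent work in that direction. At
proportional rank, exact results are available for denoising one
rotationally invariant matrix (Bun et al., 2016; Maillard et al., 2022;
Pourkamali, Barbier and Macris, 2024). That problem is solved by a
single spectral decomposition, because there is no second mode to
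learn. We know of no exact optimal risk for MPCA or for the Tucker
model at proportional ranks.

We obtain this risk for the following model. The observations
$X_1,\dots,X_n$ are independent arrays of size
$p_1\times\cdots\times p_d$, with $d\ge2$, and
\begin{equation}\label{model}
\vec(X_i)\sim N\big(0,\;I+\theta\,\Omega_d\otimes\cdots\otimes\Omega_1\big),
\qquad \Omega_j\succeq0,\quad \tr(\Omega_j)=p_j .
\end{equation}
Here $\theta$ is the ratio of signal variance to noise variance. For
$d=2$ this is the model of Hung et al.\ (2012) with Gaussian terms,
known mean and noise level, and separable core covariance:
${\rm Cov}(\vec(U))=\theta\,T_2\otimes T_1$, $\Omega_1=A_0T_1A_0^T$ and
$\Omega_2=B_0T_2B_0^T$. For $d\ge3$ and $n=1$ it is the Tucker model
with a Gaussian core.

The answer is simple to state for $p\times q$ matrices. Estimating
$\Omega_j$ is asymptotically as hard as estimating it from
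$\sqrt{s_j}\,\Omega_j$ plus a Gaussian Wigner matrix, where
\[
s_1=n\theta^2\,\frac qp\,m_2(s_2),\qquad
s_2=n\theta^2\,\frac pq\,m_1(s_1),
\]
and $m_j>1$ is an explicit function determined by the spectrum of
$\Omega_j$. The signal-to-noise ratios of (2D)$^2$PCA are obtained by
replacing both $m_j$ by one. Thus $m_2(s_2)$ is the exact factor by
which learning one mode helps to learn the other. We prove this for
every order $d$, give an algorithm that realizes the gain, and show
that MPCA does not realize all of it.

Section 2 describes the asymptotic regime and the algorithm. Section 3
states the main results, and Section 4 specializes them to flat
spectra. Section 5 discusses their limitations. All proofs are in the
Appendix.

\section{MPCA with proportional ranks}

For $p_j\times p_j$ matrices we write $\tau(M)=\tr(M)/p_j$,
$\la M,M'\ra=\tau(M^TM')$ and $\|M\|^2=\la M,M\ra$. The inner product
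extends multiplicatively to tensor products. A GOE matrix is symmetric
with independent centered Gaussian entries, of variance $1/p_j$ above
the diagonal and $2/p_j$ on it. Put $N=np_1\cdots p_d$. The model is
indexed by $p\to\infty$, and we assume throughout:
\begin{itemize}
\item[(C1)] $p_j/p\to\gamma_j\in(0,\infty)$ and $N/p^2\to\infty$.
\item[(C2)] $\theta^2N/p^2=\lambda$ for a fixed $\lambda>0$.
\item[(C3)] The eigenvalues of $\Omega_j$ are nonrandom and lie in a
fixed interval $[0,L]$. Their empirical distribution converges to a law
$\nu_j$ that is not a point mass.
\end{itemize}
The eigenvectors are arbitrary and unknown. Condition (C1) holds for
every $n\ge1$ if $d\ge3$. If $d=2$ it asks only that $n\to\infty$, at
any rate. Condition (C2) is the critical scaling: the risk found below
tends to zero as $\lambda\to\infty$, and to the risk of ignoring the
data as $\lambda\to0$. We set $\lambda_j=\lambda/\gamma_j^2$ and
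$v_j=\int a^2\,\nu_j(da)>1$.

\subsection{Eigenvalue shrinkage}

We use the language of free probability (Anderson, Guionnet and
Zeitouni, 2010, Chapter 5). Let $a_j$ have law $\nu_j$, and let $z$ be
a standard semicircular variable free from $a_j$. The trace $\tau$ of a
polynomial in $a_j$ and $z$ is the limit of the normalized trace of the
same polynomial in $\Omega_j$ and a GOE matrix. For $s>0$, the variable
$\sqrt s\,a_j+z$ has a continuous density $\rho_{j,s}$. Define
\begin{align}
\eta_{j,s}(x)&=\frac1{\sqrt s}\Big(x-2\,{\rm p.v.}\!\int
\frac{\rho_{j,s}(x')}{x-x'}\,dx'\Big),\label{eta}\\
m_j(s)&=\int\eta_{j,s}^2\,\rho_{j,s}
=v_j-\frac1s\Big(1-\frac{4\pi^2}3\int\rho_{j,s}^3\Big).\label{m}
\end{align}
The function $\eta_{j,s}$ is the shrinker of Bun et al.\ (2016), and
$v_j-m_j(s)$ is its mean squared error. By Lemma~\ref{free}, $m_j$ is
continuous and nondecreasing, with limits $1$ at zero and $v_j$ at
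infinity. Comparison with the best linear predictor gives
\begin{equation}\label{linear}
m_j(s)\ge1+\frac{s(v_j-1)^2}{1+s(v_j-1)}.
\end{equation}

Our results are expressed through the system
\begin{equation}\label{fp}
s_j=\lambda_j\prod_{k\ne j}m_k(s_k),\qquad j=1,\dots,d.
\end{equation}
Its right side is monotone and bounded. Iteration from $s_j=\lambda_j$
therefore increases to a solution $\us$, which is the smallest solution
in every coordinate. We compare solutions by the potential
\begin{equation}\label{pot}
\Psi_\lambda(s)=\sum_{j=1}^d\gamma_j^2\int_0^{s_j}m_j(u)\,du
-(d-1)\lambda\prod_{j=1}^dm_j(s_j).
\end{equation}

\subsection{Estimation}

Stack the data into $\x\in\R^N$. For matrices $W=(W_1,\dots,W_d)$ put
\[
H(W)=N^{-1/2}\big(\x^T{\bf W}\x-\tr({\bf W})\big),\qquad
{\bf W}=I_n\otimes W_d\otimes\cdots\otimes W_1 .
\]
Define the matrix $H_j(W)$, which does not depend on $W_j$, by
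$\tr(W_j^TH_j(W))=H(W)$. For example, when $d=2$,
\[
H_1(W)=N^{-1/2}\sum_{i=1}^n\big(X_iW_2X_i^T-\tr(W_2)I\big)
\]
for symmetric $W_2$. Given polynomials $f_j^t$, we consider the
following algorithm.

\medskip\noindent\textbf{Shrinkage iteration.} Start from $W_j^0=I$ and
$W_j^{-1}=0$. For $t=0,1,\dots$ and every mode $j$:
\begin{itemize}
\item[1.] Compute $Y_j^{t+1}=H_j(W^t)-b_j^t\,W_j^{t-1}$.
\item[2.] Set $W_j^{t+1}=f_j^{t+1}(Y_j^{t+1})$.
\end{itemize}

The numbers $b_j^t$ come from a limiting recursion. For each $j$, let
$z_j^1,z_j^2,\dots$ be a semicircular family free from $a_j$. Put
$w_j^0=1$ and
\begin{gather}
y_j^t=c_j^ta_j+z_j^t,\qquad w_j^t=f_j^t(y_j^t),\nonumber\\
c_j^{t+1}=\sqrt{\lambda_j}\prod_{k\ne j}\tau(a_kw_k^t),\qquad
\tau(z_j^{t+1}z_j^{u+1})=\prod_{k\ne j}\tau(w_k^tw_k^u).\label{se}
\end{gather}
Let $\delta_k^t$ be the mean of $(f_k^t(x)-f_k^t(x'))/(x-x')$ for
independent $x,x'$ with the law of $y_k^t$. Then $b_j^0=0$ and
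\begin{equation}\label{ons}
b_j^t=\sum_{k\ne j}\frac{\gamma_k}{\gamma_j}\,\delta_k^t
\prod_{l\ne j,k}\tau(w_l^tw_l^{t-1}).
\end{equation}
The \emph{degree-$D$ iteration} takes for $f_j^t$ the polynomial of
degree at most $D$ that minimizes $\tau\{(a_j-f(y_j^t))^2\}$. One step
costs $O(Np+Dp^3)$ operations.

This is an approximate message passing algorithm in the sense of
Bolthausen (2014) and Bayati and Montanari (2011), applied to the
quadratic statistic $H$. Viewing a Kronecker product as a rank-one
array goes back to Van Loan and Pitsianis (1993). Eigenvalue shrinkage
was used within message passing, for a regression problem, by Maillard
et al.\ (2024), and polynomial shrinkers were studied by Semerjian
(2024).

\subsection{Connection with MPCA, (2D)$^2$PCA and conventional PCA}

For ranks $\tilde p_1,\dots,\tilde p_d$, MPCA maximizes
$H(P_1,\dots,P_d)$ over orthogonal projections of these ranks. GLRAM
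repeatedly replaces $P_j$ by the leading eigenprojection of $H_j(P)$.
The shrinkage iteration differs from it in two ways. It weights the
eigenvectors smoothly, and it subtracts $b_j^tW_j^{t-1}$, which removes
the bias caused by reusing the same noise. The leading eigenprojection
of the first iterate $Y_j^1=H_j(I,\dots,I)$ is the (2D)$^2$PCA
estimator, a name that we use for every $d$.

Conventional PCA produces at most $n$ informative directions. They
carry at most a fraction $L^dn/(p_1\cdots p_d)$ of the signal variance,
which is negligible when $n$ is comparable to the side lengths.

\section{Asymptotic properties}

\subsection{The minimax risk and its attainment}

Let
\[
{\cal R}_j=\inf_{\widehat\Omega_j}\ \sup\ E\|\widehat\Omega_j-\Omega_j\|^2,
\]
where the infimum is over all estimators and the supremum is over the
eigenvectors of $\Omega_1,\dots,\Omega_d$. The estimator may use
$\theta$ and the eigenvalues.

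\begin{thm}\label{main}
For all $\lambda$ outside a countable set, exactly one solution $s^*$
of (\ref{fp}) maximizes $\Psi_\lambda$ among the solutions. Whenever
this maximizer is unique,
\[
{\cal R}_j\longrightarrow v_j-m_j(s_j^*),\qquad j=1,\dots,d.
\]
The minimax risk for $\Omega_d\otimes\cdots\otimes\Omega_1$ then
converges to $\prod_jv_j-\prod_jm_j(s_j^*)$. The same limits hold for
the Bayes risks under independent Haar distributed eigenvectors.
\end{thm}

The proof shows that the data carry the same information, to leading
order, as a rank-one Gaussian tensor whose factors are the matrices
$\Omega_j$. This makes the theorem of Chen, Mourrat and Xia (2022)
applicable, although the original signal has proportional rank in every
mode. A similar replacement is valid for the algorithm.

\begin{prop}\label{sethm}
For any polynomials $f_j^t$ and any fixed $t$, the normalized trace of
every product of the matrices $\Omega_j,Y_j^1,\dots,Y_j^t$ converges in
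$L^2$ to the trace of the same product of $a_j,y_j^1,\dots,y_j^t$.
\end{prop}

\begin{thm}\label{alg}
The degree-$D$ iteration satisfies, for every choice of eigenvectors,
\[
\lim_{t\to\infty}\lim_{D\to\infty}\lim_{p\to\infty}
E\|W_j^t-\Omega_j\|^2=v_j-m_j(\us_j).
\]
The same risk, or a smaller one, is achieved without knowledge of
$\lambda$ and $\nu_1,\dots,\nu_d$, by estimating the coefficients from
the spectra of $Y_1^1,\dots,Y_d^1$ and truncating the eigenvalues of
the output to $[0,L]$.
\end{thm}

The iteration is thus asymptotically minimax when $s^*=\us$. This can
be read off from its own relative errors
\[
r_j=1-m_j(\us_j)/v_j .
\]

\begin{thm}\label{unique}
If $r_1+\cdots+r_d<1$, then $\us$ is the only solution of (\ref{fp}),
and the shrinkage iteration is asymptotically minimax. This condition
holds whenever $\sum_j(\lambda_jv_j)^{-1}<1$. It holds for every
$\lambda>0$ if $\sum_j(1-1/v_j)\le1$.
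\end{thm}

For matrix data, therefore, no estimator improves on the iteration once
both of its relative errors are below one half.

\subsection{Asymptotic efficiency}

We now turn to subspace estimation. Let
$\tilde p_j/p_j\to\beta_j\in(0,1)$, and let $\widehat P_j$ be an
estimated projection of rank $\tilde p_j$. The fraction of the signal
variance of a new observation that survives the projections is
$\prod_j\la\widehat P_j,\Omega_j\ra$. We accordingly measure
performance by
\[
{\cal E}_j(\widehat P_j)=\inf E\la\widehat P_j,\Omega_j\ra,
\]
with the infimum over the eigenvectors. Let $\kappa_j(s)$ be the
integral of $\eta_{j,s}\rho_{j,s}$ over the upper tail of mass
$\beta_j$ of $\rho_{j,s}$.

\begin{thm}\label{eff}
Suppose that $\us$ is the unique maximizer $s^*$, as it is under the
condition of Theorem~\ref{unique}.
\begin{itemize}
\item[(a)] Every estimator satisfies
$\limsup{\cal E}_j(\widehat P_j)\le\kappa_j(s_j^*)$. The leading
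eigenprojection of $Y_j^t$ attains this bound in the iterated limit of
Theorem~\ref{alg}.
\item[(b)] The function $\kappa_j$ is strictly increasing, and
(2D)$^2$PCA satisfies
${\cal E}_j\to\kappa_j(\lambda_j)<\kappa_j(s_j^*)$.
\item[(c)] Suppose also that $N\ge p^{2+\delta}$ for some $\delta>0$,
which is automatic if $d\ge3$. If $(\widehat P_1,\dots,\widehat P_d)$
is MPCA, or any other fixed point of GLRAM, then
\[
\limsup\sum_j{\cal E}_j(\widehat P_j)<\sum_j\kappa_j(s_j^*).
\]
\end{itemize}
\end{thm}

At fixed $\theta$, the quantity $\lambda_j$ is proportional to $n$.
Part (b) thus says that (2D)$^2$PCA needs
$s_j^*/\lambda_j=\prod_{k\ne j}m_k(s_k^*)$ times as many observations
as the optimal procedure. This ratio tends to $\prod_{k\ne j}v_k$ as
$\lambda\to\infty$. Part (c) applies to the global maximizer, so the
loss of MPCA comes from the least squares criterion and cannot be
repaired by a better initialization.

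\section{An example: flat spectra}

Suppose that the core has independent entries of equal variance. Then
$\Omega_j$ is a multiple of the projection $P_j$ onto the target
subspace, of dimension $p_{0j}$. If $p_{0j}/p_j\to\alpha_j\in(0,1)$,
then
\[
\nu_j=(1-\alpha_j)\delta_0+\alpha_j\delta_{1/\alpha_j},\qquad
v_j=1/\alpha_j,
\]
and the Cauchy transform $g$ of $\rho_{j,s}$ solves the cubic equation
\[
g=\frac{1-\alpha_j}{x-g}+\frac{\alpha_j}{x-g-\sqrt s/\alpha_j}.
\]
For $\tilde p_j=p_{0j}$, the quantity $1-\la\widehat P_j,\Omega_j\ra$
is the mean squared sine of the principal angles between the estimated
and true subspaces. Theorem~\ref{eff} gives its optimal limit.

For matrices, Theorem~\ref{unique} applies at every signal strength if
$\alpha_1+\alpha_2\ge1$. The proportions used by Hung et al.\ (2012)
are $\alpha_1=\alpha_2=28/64$, with $\lambda_1=\lambda_2=n\theta^2$.
For these, (\ref{linear}) gives $m_j(0.1)>8/7=v_j/2$, so the theorem
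applies whenever $n\theta^2\ge0.1$. The gain in sample size over
(2D)$^2$PCA approaches $16/7$ as the signal grows.

For small rank fractions, however, the two solutions can be far apart.
Some condition is therefore needed in Theorem~\ref{unique}.

\begin{prop}\label{gap}
Let $\gamma_j=1$ and $\alpha_j=\alpha$ for all $j$, and let
$\lambda=c\alpha^2$ with a fixed $c\in(0,3^{1-d}/16]$. As $\alpha\to0$,
we have $r_j\to1$, whereas $1-m_j(s_j^*)/v_j\to0$ for every maximizer
$s^*$.
\end{prop}

\section{Concluding discussions}

When the ranks are proportional to the dimensions, the best achievable
accuracy in model (\ref{model}) is determined by the $d$ equations
(\ref{fp}). Under the condition of Theorem~\ref{unique}, it is attained
by a modification of GLRAM that uses the same kind of matrix operations
as GLRAM itself.

Several questions remain. We do not prove a computational lower bound
when $s^*\ne\us$. We show that MPCA is suboptimal but do not compute
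its risk. The explicit formulas use Gaussian data and a separable core
covariance; a general core covariance leads to the joint denoising of
several matrices, for which we have no analogue of (\ref{m}). Finally,
the results are asymptotic, and we have not studied their accuracy in
finite samples.

\section*{References}
\begin{description}\small
\item Anderson, G. W., Guionnet, A. and Zeitouni, O. (2010). {\it An
Introduction to Random Matrices}. Cambridge University Press.
\item Barbier, J., Macris, N. and Miolane, L. (2017). The layered
structure of tensor estimation and its mutual information.
arXiv:1709.10368.
\item Bayati, M. and Montanari, A. (2011). The dynamics of message
passing on dense graphs, with applications to compressed sensing. {\it
IEEE Trans. Inform. Theory}, 57, 764-785.
\item Ben Arous, G. and Guionnet, A. (1997). Large deviations for
Wigner's law and Voiculescu's non-commutative entropy. {\it Probab.
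Theory Related Fields}, 108, 517-542.
\item Biane, P. (1997). On the free convolution with a semi-circular
distribution. {\it Indiana Univ. Math. J.}, 46, 705-718.
\item Bolthausen, E. (2014). An iterative construction of solutions of
the TAP equations for the Sherrington-Kirkpatrick model. {\it Comm.
Math. Phys.}, 325, 333-366.
\item Bun, J., Allez, R., Bouchaud, J.-P. and Potters, M. (2016).
Rotational invariant estimator for general noisy matrices. {\it IEEE
Trans. Inform. Theory}, 62, 7475-7490.
\item Chen, H.-B., Mourrat, J.-C. and Xia, J. (2022). Statistical
inference of finite-rank tensors. {\it Ann. H. Lebesgue}, 5, 1161-1189.
\item De Lathauwer, L., De Moor, B. and Vandewalle, J. (2000a). A
multilinear singular value decomposition. {\it SIAM J. Matrix Anal.
Appl.}, 21, 1253-1278.
\item De Lathauwer, L., De Moor, B. and Vandewalle, J. (2000b). On the
best rank-1 and rank-$(R_1,R_2,\dots,R_N)$ approximation of
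higher-order tensors. {\it SIAM J. Matrix Anal. Appl.}, 21, 1324-1342.
\item Guo, D., Shamai, S. and Verd\'u, S. (2005). Mutual information
and minimum mean-square error in Gaussian channels. {\it IEEE Trans.
Inform. Theory}, 51, 1261-1282.
\item Gurau, R. (2011). The $1/N$ expansion of colored tensor models.
{\it Ann. Henri Poincar\'e}, 12, 829-847.
\item Hung, H., Wu, P.-S., Tu, I-P. and Huang, S.-Y. (2012). On
multilinear principal component analysis of order-two tensors. {\it
Biometrika}, 99, 569-583. arXiv:1104.5281.
\item Lebeau, H., Chatelain, F. and Couillet, R. (2025). A random
matrix approach to low-multilinear-rank tensor approximation. {\it J.
Mach. Learn. Res.}, 26.
\item Lesieur, T., Miolane, L., Lelarge, M., Krzakala, F. and
Zdeborov\'a, L. (2017). Statistical and computational phase transitions
in spiked tensor estimation. arXiv:1701.08010.
\item Lu, H., Plataniotis, K. N. and Venetsanopoulos, A. N. (2008).
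MPCA: Multilinear principal component analysis of tensor objects. {\it
IEEE Trans. Neural Networks}, 19, 18-39.
\item Maillard, A., Krzakala, F., M\'ezard, M. and Zdeborov\'a, L.
(2022). Perturbative construction of mean-field equations in
extensive-rank matrix factorization and denoising. arXiv:2110.08775.
\item Maillard, A., Troiani, E., Martin, S., Krzakala, F. and
Zdeborov\'a, L. (2024). Bayes-optimal learning of an extensive-width
neural network from quadratically many samples. {\it Adv. Neural
Inform. Process. Syst.}, 37.
\item Morsi, R. H. and Rahman, A. A. (2026). Equivalence of fixed-rank
and rank-one even-order symmetric tensor factorization.
arXiv:2609.06971.
\item Pourkamali, F., Barbier, J. and Macris, N. (2024). Matrix
inference in growing rank regimes. arXiv:2306.01412.
\item Rudelson, M. and Vershynin, R. (2013). Hanson-Wright inequality
and sub-gaussian concentration. {\it Electron. Commun. Probab.}, 18.
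\item Semerjian, G. (2024). Matrix denoising: Bayes-optimal estimators
via low-degree polynomials. {\it J. Stat. Phys.}, 191.
\item Van Loan, C. F. and Pitsianis, N. (1993). Approximation with
Kronecker products. In {\it Linear Algebra for Large Scale and
Real-Time Applications}, 293-314. Kluwer.
\item Voiculescu, D. (1993). The analogues of entropy and of Fisher's
information measure in free probability theory, I. {\it Comm. Math.
Phys.}, 155, 71-92.
\item Ye, J. (2005). Generalized low rank approximations of matrices.
{\it Machine Learning}, 61, 167-191.
\item Zhang, A. and Xia, D. (2018). Tensor SVD: Statistical and
computational limits. {\it IEEE Trans. Inform. Theory}, 64, 7311-7338.
\item Zhang, D. and Zhou, Z. H. (2005). (2D)$^2$PCA: Two-directional
two-dimensional PCA for efficient face representation and recognition.
{\it Neurocomputing}, 69, 224-231.
\end{description}

\section*{Appendix}
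\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We use the I-MMSE identity of Guo, Shamai and Verd\'u (2005) in the
following form. Suppose we observe $\sqrt u\,S$ plus standard Gaussian
noise, possibly together with side information that does not depend on
$u$. Then the Kullback-Leibler divergence of the observations from pure
noise is convex in $u$, with derivative
$\frac12E|E[S\mid{\rm observations}]|^2$.

The first lemma concerns one mode, so we drop the index $j$, take
$p_j=p$ and write $y_s=\sqrt s\,a+z$. The formulas in part (b) appear
in Maillard et al.\ (2022) and Pourkamali et al.\ (2024). The latter
derive them assuming the optimality of (\ref{eta}), so we include a
proof.

\begin{lem}\label{free}
\begin{itemize}
\item[(a)] The variable $\eta_s(y_s)$ is the orthogonal projection of
$a$ onto the functions of $y_s$, and the two expressions in (\ref{m})
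agree. The function $\eta_s(x)$ is jointly continuous and nondecreasing
in $x$, and the law of $\eta_s(y_s)$ has no atoms.
\item[(b)] Let $\Omega$ have Haar eigenvectors and let $Z$ be an
independent GOE matrix. The divergence of $Y=\sqrt s\,\Omega+Z$ from
$Z$, multiplied by $4/p^2$, tends to $\int_0^sm$. The Bayes risk for
$\Omega$ given $Y$ tends to $v-m(s)$.
\item[(c)] The functions $m(s)$ and $s(v-m(s))$ are continuous and
nondecreasing. Moreover $m(0+)=1$ and $v-m(s)\le1/s$.
\end{itemize}
\end{lem}

\begin{proof}
Let $g_t$ be the Cauchy transform of $a+\sqrt t\,z$. By Biane (1997),
the density of this variable is bounded and H\"older continuous, with
constants depending only on $t$, and $g_t$ extends continuously to the
real line. Moreover,
\[
g_t(\zeta)=g_0(\omega),\qquad \omega=\zeta-tg_t(\zeta),\qquad
t\int\frac{\nu(da)}{|\omega-a|^2}\le1,
\]
with equality at real $\zeta$ where the density is positive.
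Differentiation gives $tg_t'=u/(1+u)$, where
$u=-t\int(\omega-a)^{-2}\nu(da)$. When $\im\omega>0$ we have $|u|<1$,
because $\nu$ is not a point mass. Hence
\begin{equation}\label{half}
\re g_t'<\frac1{2t}
\end{equation}
in the upper half-plane and at real points of positive density.

(a) Let $g$ be the Cauchy transform of $y_s$, so that
$\sqrt s\,\eta_s(x)=x-2\re g(x)$. Joint continuity follows from the
uniform H\"older bound. Applying (\ref{half}) to $\sqrt s\,a$ with
$t=1$ shows that $\eta_s$ is nondecreasing, and strictly increasing
where $\rho_s>0$. So $\eta_s(y_s)$ has no atoms. For a polynomial $f$,
free integration by parts gives
\[
\tau(zf(y_s))=\iint\frac{f(x)-f(x')}{x-x'}\rho_s(x)\rho_s(x')\,dx\,dx'
=2\int f\,(\re g)\,\rho_s .
\]
Thus $\tau(af(y_s))=\int f\eta_s\rho_s$. Expanding the square in
$\int\eta_s^2\rho_s$ gives (\ref{m}), since $2\int x(\re g)\rho_s=1$
and $3\int(\re g)^2\rho_s=\pi^2\int\rho_s^3$. The last identity is the
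imaginary part of $\int g^3=0$. For later use, subordination also gives
\begin{equation}\label{sub}
\eta_s(x)=\int\frac{a\,\nu(da)}{|\omega-\sqrt s\,a|^2},\qquad
\int\frac{\nu(da)}{|\omega-\sqrt s\,a|^2}=1,\qquad \omega=x-g(x),
\end{equation}
where $\rho_s(x)>0$.

(b) The likelihood ratio is
$\Lambda(Y)=E_\Omega\exp\{\frac p2\sqrt s\,\tr(\Omega Y)
-\frac{ps}4\tr(\Omega^2)\}$. The function $p^{-2}\log\Lambda$ depends
only on the spectral distribution of $Y$, and is Lipschitz in it for
the Wasserstein-1 distance. Let $\cal N$ be the set of matrices with
$\|Y\|\le C$ whose spectral distribution is within $\epsilon$ of
$\rho_s$ in the bounded Lipschitz metric, where $C$ is large. Then
$P(Y\in{\cal N})\to1$, and the oscillation of $p^{-2}\log\Lambda$ on
$\cal N$ vanishes as $\epsilon\to0$. Since
$P(Y\in{\cal N})=E[\Lambda(Z);Z\in{\cal N}]$, on $\cal N$ we have
$p^{-2}\log\Lambda=-p^{-2}\log P(Z\in{\cal N})$ up to this oscillation
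and $o(1)$.

The spectral distribution of $Z$ satisfies a large deviation principle
with speed $p^2$ and rate
\[
I(\rho)=\frac14\int x^2\rho-\frac12\Sigma(\rho)-\frac38,\qquad
\Sigma(\rho)=\iint\log|x-x'|\,\rho(x)\rho(x')\,dx\,dx'
\]
(Ben Arous and Guionnet, 1997). The restriction $\|Z\|\le C$ is
immaterial for large $C$. As $|p^{-2}\log\Lambda|\le C'(1+\|Y\|)$, the
divergence divided by $p^2$ converges to $I(\rho_s)$. By Voiculescu
(1993), the derivative in $t$ of $\Sigma$ at the law of $a+\sqrt t\,z$
is $2\pi^2/3$ times the integral of the cubed density. Rescaling with
$t=1/s$ gives $\frac d{ds}I(\rho_s)=m(s)/4$. The divergence is
$O(sp^2)$, so the constant of integration is zero. Finally, $m$ is
continuous by (a), and convexity gives convergence of the derivatives,
and hence of the Bayes risk.

(c) Convexity also shows that $m$ is nondecreasing. The bound
$v-m\le1/s$ is clear from (\ref{m}). As $s\to0$ the weights in
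(\ref{sub}) tend uniformly to one, so $m(0+)=1$.

On the line $\im\zeta=\epsilon$, write $g_t=R-i\pi\varrho$.
Subordination implies $\partial_tg_t=-g_tg_t'$, so
$\partial_t\varrho=-(R\varrho)'$. By (\ref{half}),
\[
\frac d{dt}\int\varrho^3=-2\int R'\varrho^3\ge-\frac1t\int\varrho^3 .
\]
Thus $t\int\varrho^3$ is nondecreasing in $t$. As $\epsilon\to0$ it
converges to $\int\rho_s^3$ with $s=1/t$. By (\ref{m}), $s(v-m(s))$ is
nondecreasing.
\end{proof}

\begin{lem}\label{hw}
Take the supremum over all matrices, not necessarily symmetric, with
$\|W_j\|\le u_j$ and $\|W_j\|_\op\le U_j$. Uniformly over bounded
$\lambda$,
\[
E\sup|H(W)|\le C\Big(p\prod_ju_j+p^2N^{-1/2}\prod_jU_j\Big).
\]
\end{lem}

\begin{proof}
For fixed $W$, the mean of $H(W)$ is
\begin{equation}\label{mean}
\bar H(W)=\sqrt\lambda\,p\prod_j\la\Omega_j,W_j\ra .
\end{equation}
The covariance of $\x$ is bounded in operator norm. By the
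Hanson-Wright inequality (Rudelson and Vershynin, 2013),
\[
|H(W)-\bar H(W)|\le C\Big(\sqrt y\prod_ju_j+yN^{-1/2}\prod_jU_j\Big)
\]
with probability at least $1-2e^{-y}$. Each constraint set is the unit
ball of a norm, so it has a $1/(2d)$-net in that norm with at most
$(1+4d)^{p_j^2}$ points. By multilinearity, the supremum is at most
twice the maximum over the product of these nets. A union bound and
integration of the tail finish the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Give the eigenvectors independent Haar priors. The posterior mean is
equivariant under a group that acts transitively on the parameters. Its
risk is therefore constant, and the minimax and Bayes risks coincide.

Put $\widetilde\Omega_j=\Omega_j-I$. For each nonempty
$J\subseteq\{1,\dots,d\}$, suppose that we also observe
\begin{equation}\label{side}
p\sqrt{h_J/2}\ \bigotimes_{j\in J}\widetilde\Omega_j
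+\text{standard Gaussian noise},
\end{equation}
in the tensor product of the spaces of symmetric matrices with inner
product $\la\cdot,\cdot\ra$. Let $F_p(\lambda,h)$ be $4/p^2$ times the
divergence of all the observations, including $\x$, from pure noise.
Then $F_p$ is convex in each $h_J$, and
\[
\partial_{h_J}F_p=Q_J:=E\Big\|E\Big[\bigotimes_{j\in J}
\widetilde\Omega_j\,\Big|\,{\rm observations}\Big]\Big\|^2 .
\]
Since $\la\widetilde\Omega_j,I\ra=0$, the corresponding quantity for
$\bigotimes_j\Omega_j$ is $Q=1+\sum_JQ_J$.

\smallskip\noindent\emph{Step 1: reduction to the observations
(\ref{side}).}
Write $\x=\sqrt\theta\,S+\varepsilon$. Given the eigenvectors, $S$ is
centered Gaussian with covariance
$K=I_n\otimes\Omega_d\otimes\cdots\otimes\Omega_1$. The posterior mean
of $S$ is $\sqrt\theta$ times the posterior mean of
$K(I+\theta K)^{-1}$, applied to $\x$. This matrix differs from $K$ by
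$O(\theta)$ in operator norm. The I-MMSE identity and (C2) therefore
give
\[
\partial_\lambda F_p=N^{-1}E[\x^TK'K''\x]+O(\theta),
\]
where $K'$ and $K''$ are independent draws from the posterior. The
product $K'K''$ is again a Kronecker product, so
\[
N^{-1}\x^TK'K''\x=\prod_j\la\Omega_j',\Omega_j''\ra
+N^{-1/2}H(\Omega_1'\Omega_1'',\dots,\Omega_d'\Omega_d'').
\]
The first term has mean $Q$. By Lemma~\ref{hw}, the second has mean
absolute value $O(p/\sqrt N)=o(1)$, although the draws depend on $\x$.
Hence, uniformly on compact sets,
\begin{equation}\label{transport}
\partial_\lambda F_p=Q+o(1)=1+\sum_J\partial_{h_J}F_p+o(1).
\end{equation}
Integrating along $u\mapsto(u,h+(\lambda-u){\bf1})$, where $\bf1$ is
the vector of ones, yields
\begin{equation}\label{shift}
F_p(\lambda,h)=\lambda+F_p(0,h+\lambda{\bf1})+o(1).
\end{equation}

\smallskip\noindent\emph{Step 2: the limit for the observations
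(\ref{side}).}
Let $\phi_j(s)=\int_0^s(m_j-1)$,
$\phi_j^*(q)=\sup_{s\ge0}\{sq-\phi_j(s)\}$ and
$q^J=\prod_{j\in J}q_j$. We claim that
\begin{equation}\label{hopf}
F_p(0,h)\to f(h):=\max_{q\in[0,\infty)^d}
\Big\{\sum_Jh_Jq^J-\sum_j\gamma_j^2\phi_j^*(q_j)\Big\}.
\end{equation}
We use Theorem 1.1 of Chen, Mourrat and Xia (2022), which reads as
follows. Let $\Xi$ be a random $M\times k$ matrix with
$\|\Xi\|_F^2\le Mk$, and let $\sf A$ be a fixed matrix with $k^d$ rows.
Observe $\sqrt{2u/M^{d-1}}\,\Xi^{\otimes d}{\sf A}$ and
$\Xi\sqrt{2{\sf h}}$ in standard Gaussian noise, where
${\sf h}\succeq0$. Let ${\sf F}_M(u,{\sf h})$ be $1/M$ times the
log-likelihood ratio against pure noise. Suppose that
$E{\sf F}_M(0,\cdot)$ converges pointwise to a $C^1$ function $\psi$,
and that the supremum of $|{\sf F}_M-E{\sf F}_M|$ on each compact set
tends to zero in $L^2$. Then
\[
E{\sf F}_M(1,0)\to\sup_{{\sf q}\succeq0}\inf_{{\sf h}\succeq0}
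\big\{({\sf AA}^T)\cdot{\sf q}^{\otimes d}-{\sf q}\cdot{\sf h}
+\psi({\sf h})\big\}.
\]

Take $k=d+1$ and $M\sim Cp^2$ with $C$ large. Let the columns of $\Xi$
have disjoint supports, with zeros in the unused rows. Column $j$ holds
the orthonormal coordinates of $\sqrt M\,\widetilde\Omega_j/L$, and the
last column is deterministic with norm $\sqrt M$. For each $J$, give
$\sf A$ one column. It is $\{h_JL^{2|J|}/(4C)\}^{1/2}$ times the basis
tensor that selects the columns in $J$ and, in the remaining positions,
the deterministic column. This reproduces (\ref{side}), up to a factor
$1+o(1)$ in $h$.

Because the supports are disjoint, $\psi$ is a sum of functions of the
diagonal entries of $\sf h$. The last of these is linear. By
Lemma~\ref{free}, the others are rescalings of the $C^1$ functions
$\phi_j$: the observation for $J=\{j\}$ alone gives
$F_p\to\gamma_j^2\phi_j(h_J/\gamma_j^2)$.

To check concentration, note that given $\Xi$, the variable ${\sf F}_M$
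is an $O(M^{-1/2})$-Lipschitz function of the noise. Its conditional
law does not depend on $\Xi$, by orthogonal invariance. This gives
concentration at each point. It is uniform on compact sets, because
${\sf F}_M$ is H\"older continuous in $(u,{\sf h})$ with a constant
bounded in $L^2$. Indeed, a Gaussian tensor of fixed order and side $M$
has injective norm $O(\sqrt M)$ in $L^2$.

The term $({\sf AA}^T)\cdot{\sf q}^{\otimes d}$ depends only on the
diagonal of $\sf q$. Deleting the off-diagonal entries of $\sf q$
cannot decrease the infimum, so the supremum may be restricted to
diagonal matrices. The optimal last diagonal entry is one, and
rescaling the others gives (\ref{hopf}).

\smallskip\noindent\emph{Step 3: the maximizers.}
By (\ref{shift}) and (\ref{hopf}),
\begin{equation}\label{var}
\lim F_p(\lambda,0)=\max_q\Big\{\lambda\prod_j(1+q_j)
-\sum_j\gamma_j^2\phi_j^*(q_j)\Big\}.
\end{equation}
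The maximum exists because $\phi_j^*$ is lower semicontinuous and is
infinite beyond $v_j-1$. At a maximizer, put
$s_j=\lambda_j\prod_{k\ne j}(1+q_k)>0$. Then $q_j$ maximizes
$s_jq-\phi_j^*(q)$, so $q_j=m_j(s_j)-1$ and $s$ solves (\ref{fp}).
Conversely, for any solution $s$, the objective at $q_j=m_j(s_j)-1$
equals $\Psi_\lambda(s)$. The maximizers in (\ref{var}) thus correspond
to the solutions that maximize $\Psi_\lambda$.

The right side of (\ref{var}) is convex in $\lambda$, and hence
differentiable outside a countable set. Where it is differentiable, all
maximizers have the same value of $\prod_km_k(s_k)$. This value
determines $s$, since $s_jm_j(s_j)=\lambda_j\prod_km_k(s_k)$ and the
left side is strictly increasing.

\smallskip\noindent\emph{Step 4: the risks.}
Suppose the maximizer $q^*$ is unique, and take $h=0$. By the envelope
theorem, $f$ is differentiable at $\lambda{\bf1}$ with partial
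derivatives $(q^*)^J$. Convexity in $h_J$ gives
\[
\limsup Q_J\le(q^*)^J\qquad\text{for every }J.
\]
Next, $Q$ is nondecreasing in $\lambda$. Indeed, with independent
standard noise $\varepsilon'$, the vector
$\sqrt u\,\x+\sqrt{1-u}\,\varepsilon'$ has the law of the data at
signal level $u\theta$. By (\ref{transport}),
$F_p(\lambda,0)-F_p(\lambda-\epsilon,0)\le\epsilon Q+o(1)$. Letting
$p\to\infty$ and then $\epsilon\to0$, we obtain
\[
\liminf\Big(1+\sum_JQ_J\Big)\ge1+\sum_J(q^*)^J .
\]
The two bounds force $Q_J\to(q^*)^J$ for every $J$. The two Bayes risks
are $\|\Omega_j\|^2-1-Q_{\{j\}}$ and $\prod_j\|\Omega_j\|^2-Q$, and
they have the stated limits.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{sethm}}]
Write $H=\bar H+H^\circ$, with $\bar H$ as in (\ref{mean}). The form
$H^\circ$ is the contraction of $N^{-1/2}(\x\x^T-E\x\x^T)$ with
${\bf W}$. Let $G$ be the centered Gaussian multilinear form whose
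covariance is that of $H^\circ$ at $\theta=0$. Define $H_j^\circ$ and
$G_j$ in the same way as $H_j$.

\smallskip\noindent\emph{Step 1: replacing $H^\circ$ by $G$.}
Define a \emph{word} of mode $j$ recursively, as a product of factors
each of which is $\Omega_j$ or $H_j^\circ$ applied to words of the
other modes. Any product of the normalized traces in the statement
expands into finitely many products $\Pi$ of normalized traces of
words, with bounded coefficients. We show that $E\Pi=O(1)$, and that
$E\Pi$ changes by $o(1)$ when $H^\circ$ is replaced by $G$. The count
is of the kind used for colored tensor models (Gurau, 2011).

Traces not containing $H^\circ$ are bounded constants. Let $\Pi$
consist of $r$ other traces, containing $\ell$ occurrences of $H^\circ$
in all, which we call vertices. Each vertex has two copies of $\x$; let
$\pi_0$ be the matching that pairs them. Contraction of the indices of
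mode $j$ defines another matching $\pi_j$ of the $2\ell$ copies. It
joins cyclically the vertices of each \emph{face} of mode $j$. A face
consists either of the outermost vertices in one of the $r$ traces, or
of one vertex together with the outermost vertices in its $j$th
argument.

A \emph{switch} replaces two pairs of a matching by two other pairs on
the same four points. A face with $k$ vertices is obtained from $\pi_0$
by $k-1$ switches. Thus $\pi_j$ is obtained by $\ell_j$ switches, where
$\sum_j\ell_j=\ell-r$.

By Wick's formula, $E\Pi$ is a sum over matchings $\pi$ of the copies,
each pair carrying $I_N$ or $\theta K$. The centering excludes the
pairs of $\pi_0$. Let $c\le\ell/2$ be the number of cycles of
$\pi\cup\pi_0$, and $c_j$ the number of cycles of $\pi\cup\pi_j$. The
sample index contributes $n^c$. Each cycle of mode $j$ contributes the
trace of a bounded matrix. The term is therefore
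\begin{equation}\label{term}
O\big(N^{-\ell/2}\,p^{-r}\,n^c\,p^{\sum_jc_j}\big).
\end{equation}
Let $k_j$ be the number of connected components of
$\pi\cup\pi_0\cup\pi_j$. Perform the switches for mode $j$ one at a
time, starting from the graph $\pi\cup\pi_0$ and adding the new pairs
as edges. Exactly $c-k_j$ switches join two components of this graph,
and each of them merges two cycles of $\pi$ with the current matching.
Any other switch creates at most one cycle. Hence
\[
c_j\le c+\ell_j-2(c-k_j).
\]
The union of all the matchings has at most $r$ components, so
$\sum_j(c-k_j)\ge c-r$. It follows that $\sum_jc_j\le dc+\ell+r-2c$.
Since $np^d\asymp N$, the bound (\ref{term}) is
\[
O\big((p^2/N)^{\ell/2-c}\big).
\]
All terms are thus bounded. They vanish in the limit unless $c=\ell/2$
and no pair carries $\theta K$. The remaining terms pair the vertices,
and their sum is exactly Wick's formula for $G$.

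It now suffices to prove convergence in probability with $G$ in place
of $H^\circ$. The moment bounds then give convergence of the first two
moments of each trace, and these transfer to the original model.

\smallskip\noindent\emph{Step 2: a coupling with independent GOE
matrices.}
We adapt the conditioning argument of Bolthausen (2014). On symmetric
matrices, $G$ has covariance $2\prod_j\la W_j,W_j'\ra$. In particular,
$G_j$ applied to fixed symmetric matrices of norm one is a GOE matrix.

By the Gram-Schmidt process, choose orthonormal symmetric matrices
$E_j^0,E_j^1,\dots$ with $W_j^t\in{\rm span}(E_j^0,\dots,E_j^t)$. In
case of linear dependence, make any choice measurable with respect to
the iterates so far. For a multi-index $\iota=(\iota_k)_{k\ne j}$ with
largest entry $|\iota|$, put
$Z_j^\iota=G_j\big((E_k^{\iota_k})_{k\ne j}\big)$. The matrices
$Z_j^\iota$ with $|\iota|<t$ determine all $W_k^u$ and $E_k^u$ with
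$u\le t$. Condition on them, and complete $E_k^0,\dots,E_k^t$ to an
orthonormal basis in each mode. In the product basis, the conditioning
reveals exactly those coefficients of $G$ with at most one index
$\ge t$. The other coefficients are independent $N(0,2)$.

For $|\iota|=t$, define $\widetilde Z_j^\iota$ by replacing the
component of $Z_j^\iota$ in ${\rm span}(E_j^0,\dots,E_j^t)$ by that of
a new independent GOE matrix. The coefficients that are kept have one
index greater than $t$ and at least one equal to $t$. They are thus
unrevealed, and distinct for distinct $(j,\iota)$. By induction on $t$,
all the $\widetilde Z_j^\iota$ are independent GOE matrices.

For $\iota\in\{0,\dots,t\}^d$, let $G^\iota$ be the corresponding
coefficient of $G$, and put
$\xi_k^\iota=p_k\la E_k^{\iota_k},\widetilde Z_k^{\iota_{-k}}\ra$,
where $\iota_{-k}$ omits the $k$th entry. If $\iota_k$ is the unique
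largest entry, then $\xi_k^\iota=G^\iota$. Otherwise $\xi_k^\iota$
comes from the added matrix and is $N(0,2)$. If there is no unique
largest entry, then $G^\iota$ is itself $N(0,2)$. In all cases
$G^\iota=\sum_k\xi_k^\iota+O_P(1)$. Therefore, for $|\iota|\le t$, with
$(u,\iota)$ denoting $\iota$ with $u$ inserted in position $j$,
\[
Z_j^\iota-\widetilde Z_j^\iota
=\frac1{p_j}\sum_{u\le t}\big(G^{(u,\iota)}-\xi_j^{(u,\iota)}\big)E_j^u
=\frac1{p_j}\sum_{u\le t}\sum_{k\ne j}\xi_k^{(u,\iota)}E_j^u+O_P(1/p),
\]
where the error is measured in $\|\cdot\|$.

Let $\Gamma_j$ be the multilinear map that sends
$(E_k^{\iota_k})_{k\ne j}$ to $\widetilde Z_j^\iota$. Since
$\|W_k^t\|=O_P(1)$ by Step 1, multilinearity gives
\begin{equation}\label{couple}
G_j(W^t)=\Gamma_j(W^t)+\sum_{k\ne j}\frac{p_k}{p_j}\sum_{u\le t}
\Big\la W_k^t,\Gamma_k\big(E_j^u,(W_l^t)_{l\ne j,k}\big)\Big\ra E_j^u
+o_P(1).
\end{equation}

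\smallskip\noindent\emph{Step 3: induction.}
We prove that, for all $j$ and $u\ge1$,
\begin{equation}\label{ind}
Y_j^u=c_j^u\Omega_j+\Gamma_j(W^{u-1})+o_P(1).
\end{equation}
Suppose this holds for $u\le t$. The matrices $Y_j^u$ and
$c_j^u\Omega_j+\Gamma_j(W^{u-1})$ have normalized Schatten norms of
every finite order that are $O_P(1)$. By interpolation, the error in
(\ref{ind}) is $o_P(1)$ in each of these norms.

Finitely many independent GOE matrices and $\Omega_j$ are
asymptotically free (Anderson et al., 2010, Theorem 5.4.5). A mixed
moment of linear combinations of these matrices is a polynomial in the
coefficients. The free approximation therefore remains valid for random
coefficients of size $O_P(1)$, even if they depend on the matrices. In
this approximation the values of $\Gamma_j$ are semicircular, with
covariance equal to the inner product of their arguments. Proceeding
through $u=1,\dots,t$, we obtain the limits (\ref{se}) up to time $t$.

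For $t\ge1$, free integration by parts gives in the same way
\[
\Big\la W_k^t,\Gamma_k\big(E_j^u,(W_l^t)_{l\ne j,k}\big)\Big\ra
=\delta_k^t\,\la E_j^u,W_j^{t-1}\ra\prod_{l\ne j,k}
\tau(w_l^tw_l^{t-1})+o_P(1).
\]
For $t=0$ the left side is $o_P(1)$, because $W_k^0=I$. Summing over
$u$ shows that the middle term of (\ref{couple}) is
$b_j^tW_j^{t-1}+o_P(1)$. By (\ref{mean}), the form $\bar H$ contributes
$c_j^{t+1}\Omega_j+o_P(1)$ to $H_j(W^t)$. This proves (\ref{ind}) for
$u=t+1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{alg}}]
Let $m_j^{(D)}(s)$ be the squared norm of the projection of $a_j$ onto
polynomials of degree at most $D$ in $\sqrt s\,a_j+z$. It is continuous
in $s$, and it increases to $m_j(s)$ as $D\to\infty$ by
Lemma~\ref{free}(a). By Dini's theorem, the convergence is locally
uniform.

Put $s_j^t=(c_j^t)^2/\tau\{(z_j^t)^2\}$. For the degree-$D$ iteration,
$\tau(a_jw_j^t)=\tau\{(w_j^t)^2\}=m_j^{(D)}(s_j^t)$. Hence (\ref{se})
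gives
\[
s_j^1=\lambda_j,\qquad
s_j^{t+1}=\lambda_j\prod_{k\ne j}m_k^{(D)}(s_k^t).
\]
By Proposition~\ref{sethm}, the risk tends to $v_j-m_j^{(D)}(s_j^t)$.
Letting $D\to\infty$ and then $t\to\infty$ proves the first assertion.

For fixed $t$ and $D$, the coefficients of the algorithm are continuous
functions of the $\lambda_j$ and of finitely many moments of the
$\nu_j$. The free cumulants of $y_j^1$ are those of
$\sqrt{\lambda_j}\,a_j$, except that the second is larger by one. Since
$\tau(a_j)=1$, the moments of $Y_j^1$ give consistent estimates of all
these quantities. The output is a polynomial in the coefficients of the
algorithm, whose matrix coefficients are $O_P(1)$ by Step 1 of the
preceding proof. Inserting the estimates therefore changes it by
$o_P(1)$. Truncation is the projection onto a bounded convex set
containing $\Omega_j$. It does not increase the error, and it turns
convergence in probability into convergence in mean.
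\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{unique}}]
By Lemma~\ref{free}(c), $m_j$ is locally Lipschitz and
$sm_j'\le v_j-m_j$ almost everywhere. Thus, for $s\ge\us_j$,
\[
\frac{d\log m_j}{d\log s}\le\frac{v_j-m_j(s)}{m_j(s)}
\le\frac{r_j}{1-r_j}.
\]
Let $s\ge\us$ be any solution. Put
$\ell_j=\log\{m_j(s_j)/m_j(\us_j)\}\ge0$ and $\ell=\sum_j\ell_j$. By
(\ref{fp}), $\log(s_j/\us_j)=\ell-\ell_j$. Hence
$(1-r_j)\ell_j\le r_j(\ell-\ell_j)$, that is, $\ell_j\le r_j\ell$.
Summing over $j$ gives $\ell=0$, and so $s=\us$.

The two sufficient conditions follow from
$r_j\le(\us_jv_j)^{-1}\le(\lambda_jv_j)^{-1}$ and from $r_j<1-1/v_j$,
which is a consequence of (\ref{linear}).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{eff}}]
We work under the Haar prior. The Haar average is at least
${\cal E}_j$, with equality for equivariant estimators. Choose $t$ and
$D$ depending on $\epsilon$ so that $s^{t-1}$ and $s^t$ are within
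$\epsilon$ of $s^*$, and the limiting risks at both times are within
$\epsilon$ of the optimum. Write $A\approx B$ if $\|A-B\|\to0$ in
probability as $p\to\infty$ and then $\epsilon\to0$, and similarly for
numbers and limiting variables.

(a) Let $\widehat\Omega_j$ be the posterior mean. By
Theorems~\ref{main} and \ref{alg} and the identity
\[
E\|W_j^t-\widehat\Omega_j\|^2=E\|W_j^t-\Omega_j\|^2-{\cal R}_j,
\]
we have $W_j^{t-1}\approx\widehat\Omega_j\approx W_j^t$. By
Proposition~\ref{sethm} and Lemma~\ref{free}(a), the spectral
distribution of $\widehat\Omega_j$ therefore converges in probability
to the law of $\eta_{j,s}(\sqrt s\,a_j+z)$ at $s=s_j^*$, which has no
atoms.

For any estimator,
$E\la\widehat P_j,\Omega_j\ra=E\la\widehat P_j,\widehat\Omega_j\ra$.
This is largest for the leading eigenprojection $\Pi_j$ of
$\widehat\Omega_j$, and the maximum tends to $\kappa_j(s_j^*)$. For the
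leading eigenprojection $\Pi_j^t$ of $Y_j^t$, approximation of an
indicator by polynomials gives
$E\la\Pi_j^t,\Omega_j\ra\to\kappa_j(s_j^t)$. Since $\kappa_j$ is
continuous, (a) follows.

We also need that a nearly optimal projection is close to $\Pi_j$. Let
$x_0$ be the $\tilde p_j$th largest eigenvalue of $\widehat\Omega_j$.
In an eigenbasis with eigenvalues $x_i$, put
$d_i=|(\Pi_j-\widehat P_j)_{ii}|$. Then
\[
\|\Pi_j-\widehat P_j\|^2=\frac1{p_j}\sum_id_i,\qquad
\la\Pi_j-\widehat P_j,\widehat\Omega_j\ra
=\frac1{p_j}\sum_id_i|x_i-x_0| .
\]
As the limiting spectral law has no atoms, the first quantity tends to
zero whenever the second does. In particular, $\Pi_j^t\approx\Pi_j$.

(b) The limit is the case $t=1$ above. For strict monotonicity, drop
the index $j$ and let $s<s'$. Put $y'=\sqrt{s'}a+z$ and
$y=\sqrt{s/s'}\,y'+\sqrt{1-s/s'}\,z'$, where $z'$ is standard
semicircular and free from $(a,z)$. Let $\pi$ and $\pi'$ be the upper
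spectral projections of $y$ and $y'$ with trace $\beta$. By freeness,
$a-\eta_{s'}(y')$ is orthogonal to the algebra generated by $y'$ and
$z'$. Hence
\[
\kappa(s)=\tau(\pi a)=\tau(\pi\,\eta_{s'}(y'))\le\kappa(s'),
\]
with equality only if $\pi=\pi'$, since $\eta_{s'}(y')$ has no atoms.
In that case $\pi'$ commutes with $y$ and $y'$, and so with $z'$. This
contradicts $\tau(\pi'z'(1-\pi')z')=\beta(1-\beta)>0$. Finally,
$s_j^*>\lambda_j$ by (\ref{linear}).

(c) Suppose the conclusion fails along a subsequence. By (a), every
$\widehat P_j$ is then asymptotically optimal, so
$\widehat P_j\approx\Pi_j\approx\Pi_j^t$. At a fixed point of GLRAM,
$\widehat P_1$ commutes with $H_1(\widehat P)$. Thus, for every matrix
$M$,
\begin{equation}\label{stat}
H\big(\widehat P_1M(I-\widehat P_1),\widehat P_2,\dots,
\widehat P_d\big)=0 .
\end{equation}
We construct an $M$ for which this fails.

Let $\bar w_k^t$ be the limiting iterate of the degree-$D$ iteration at
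time $t$. By the proof of (a), $w_k^{t-1}\approx\bar w_k^t$. Now change
the last polynomials $f_k^t$. Choose them with values in $[-1,2]$ on
the spectrum of $y_k^t$, and within $\epsilon$ in $L^2$ of the
indicator of its upper tail of mass $\beta_k$. From here on $W_k^t$ and
$w_k^t$ refer to this choice. Then $W_k^t\approx\widehat P_k$, and by
interpolation the same holds in every normalized Schatten norm of
finite order.

Run one more step, and put
\[
\chi=\frac{\tau(z_1^{t+1}z_1^t)}{\tau\{(z_1^t)^2\}},\qquad
\chi'=c_1^{t+1}-\chi c_1^t,\qquad
M=Y_1^{t+1}-\chi Y_1^t-\chi'\Omega_1 .
\]
The limit of $M$ is $z'=z_1^{t+1}-\chi z_1^t$, which is semicircular
and free from $(a_1,z_1^t)$. By (\ref{se}), its variance is
\[
\prod_{k\ge2}\tau\{(w_k^t)^2\}
-\prod_{k\ge2}\frac{\tau(w_k^tw_k^{t-1})^2}{\tau\{(w_k^{t-1})^2\}}
\ \approx\ \Delta:=\prod_{k\ge2}\beta_k
-\prod_{k\ge2}\frac{\kappa_k(s_k^*)^2}{m_k(s_k^*)} .
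\]
We have $\Delta>0$ by the Cauchy-Schwarz inequality. It is strict
because a variable without atoms is not a multiple of a projection.

Since $H_1(W^t)=Y_1^{t+1}+b_1^tW_1^{t-1}$, Proposition~\ref{sethm}
gives
\[
\frac1{p_1}H\big(W_1^tM(I-W_1^t),W_2^t,\dots,W_d^t\big)\to
\tau\big\{(1-w_1^t)z'w_1^t\,
(z'+\chi y_1^t+\chi'a_1+b_1^tw_1^{t-1})\big\}.
\]
The coefficient $b_1^t$ is bounded uniformly in $\epsilon$, because
$\delta_k^t=\tau(z_k^tw_k^t)/\tau\{(z_k^t)^2\}$ and the denominator is
at least one. We may therefore replace $w_1^{t-1}$ by $\bar w_1^t$,
which is a function of $y_1^t$. By freeness, only the term containing
$z'$ twice survives. The limit is thus
$\approx\Delta\beta_1(1-\beta_1)>0$.

It remains to compare this with (\ref{stat}). By H\"older's inequality,
corresponding arguments of $H$ in the two expressions differ by
$\approx0$, and their norms $\|\cdot\|$ are bounded uniformly in
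$\epsilon$. All their moments are bounded, so their operator norms are
$O_P(p^{\delta'})$ for every $\delta'>0$. Replace the arguments one at
a time and apply Lemma~\ref{hw} with $\delta'<\delta/(2d)$. Since
$N\ge p^{2+\delta}$, the two values of $H/p_1$ differ by $\approx0$.
This is a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{gap}}]
Let $\alpha\le1/4$ and $s\le\alpha^2/16$. The second identity in
(\ref{sub}) gives $|\omega|^2\ge1-\alpha$. The first then gives
\[
\eta_s=|\omega-\sqrt s/\alpha|^{-2}\le(\sqrt3/2-1/4)^{-2}<3 .
\]
Hence $m(s)=\tau(a\,\eta_s(y_s))\le3$. Since
$3^{d-1}\lambda\le\alpha^2/16$, the iteration of (\ref{fp}) never
leaves this range, and $r_j\ge1-3\alpha$.

For the other assertion, approximate $Y=\sqrt s\,\Omega+Z$ by the
closest matrix of the same rank as $\Omega$. The difference from
$\sqrt s\,\Omega$ has at most twice that rank, and operator norm at
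most $2\|Z\|_\op$. By Lemma~\ref{free}(b), $v-m(s)\le32\alpha/s$. Fix
$\epsilon\in(0,1)$. Then $m(s)\ge(1-\epsilon)v$ for
$s\ge32\alpha^2/\epsilon$, and so
$\phi^*((1-\epsilon)v-1)\le32\alpha/\epsilon$. Use
$q_j=(1-\epsilon)v-1$ as a trial point in (\ref{var}). As
$\phi^*\ge0$, every maximizer satisfies
\[
\prod_j\frac{m(s_j^*)}{v}\ge(1-\epsilon)^d
-\frac{32d\,\alpha^{d-1}}{c\,\epsilon}.
\]
Each factor on the left is at most one. Letting $\alpha\to0$ and then
$\epsilon\to0$ completes the proof.
\end{proof}

\end{document}
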